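\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\tH}{\widetilde H}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\rng}{\mathfrak m}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{dynamics}{Dynamics}

\begin{document}
\title{Positivity of nearest neighbor dynamics\\ on Macdonald processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
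\maketitle

\begin{abstract}
Borodin and Petrov classified the nearest neighbor dynamics on Macdonald processes, allowing rates and probabilities to be negative. We classify those which are Markov processes, for all $q,t\in[0,1)$.

Our main result is a phase transition for dynamics of Robinson--Schensted--Knuth (RSK) type. Put $p=\max(q,t)$ and $s=\min(q,t)$. On arrays of any depth $N\ge3$, a nearest neighbor Markov dynamics of RSK type exists if and only if
\[
(p-s)(1-s)(1+ps)\le(1-ps)(1-p^2s).
\]
Existence was previously known on the lines $q=t$, $t=0$ and $q=0$.

When the inequality fails, interactions of a range independent of $N$ still suffice. We construct a dynamics with the least possible range and find the asymptotics of this range.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Macdonald processes of Borodin--Corwin \cite{BC} are probability measures on interlacing arrays which depend on two parameters $q,t\in[0,1)$. Several integrable particle systems, among them the $q$-TASEP and the $q$-PushTASEP, are marginals of Markov dynamics that preserve this class of measures. Borodin and Petrov \cite{BP} described all such continuous time dynamics with nearest neighbor interactions, at the price of dropping the requirement that rates and probabilities be nonnegative. As they do, we write `dynamics' for these signed objects.

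Positivity has been examined on three lines in the parameter square. For $q=t$ all the fundamental `dynamics' of \cite{BP} are Markov processes. For $t=0$ exactly three of them are, and one of the three is a randomized row insertion \cite[Prop.~8.2]{BP}. For $q=0$, Bufetov--Petrov \cite{BuP} found that the column insertion `dynamics' is Markov. Related one-parameter insertions are due to O'Connell--Pei \cite{OP}, Matveev--Petrov \cite{MP} and Bufetov--Matveev \cite{BM}; see the survey \cite{Pet}.

For general $(q,t)$ one has the push-block dynamics of \cite{BC}, which is nearest neighbor but not of RSK type. One also has the insertions of Aigner--Frieden \cite{AF} and Frieden--Schreier-Aigner \cite{FS} (see also \cite{SV}). These have nonnegative probabilities, but a move may trigger any free particle of the next level.

In this paper we solve the positivity problem on the whole square. In particular, we decide when a Markov dynamics can be both nearest neighbor and of RSK type.

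\paragraph{Nearest neighbor dynamics.}
Consider integer arrays $\{\la^{(k)}_j\}_{1\le j\le k\le N}$ with $\la^{(k)}_{j+1}\le\la^{(k-1)}_j\le\la^{(k)}_j$, viewed as particle configurations. In a \emph{multivariate dynamics} particles jump to the right by one, and a move at level $k-1$ may at once trigger a move at level $k$. The rates and probabilities obey linear equations, recalled in \S\ref{sec:setup}, which make Macdonald processes evolve into Macdonald processes. The dynamics is \emph{nearest neighbor} if a move can trigger only the closest free particle on either side. It is \emph{RSK-type} if every move below the top level triggers a move.

The main theorem of \cite{BP} (Theorem~1.3 there) says that every nearest neighbor `dynamics' is a \emph{mixing} of fundamental ones. A mixing is an affine combination whose coefficients, of either sign, depend on the state of two consecutive levels. Here is the version without quotation marks.

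\begin{theorem}\label{thm:class}
Let $q,t\in[0,1)$ and $N\ge2$. The nearest neighbor Markov dynamics are exactly the mixings with nonnegative coefficients of the greedy Markov dynamics of \S\ref{sec:class}, which are indexed by the words in $\{0,+,-\}^{2N-2}$. Any list of nearest neighbor Markov dynamics with this property has at least $\mathrm{Fib}_{2N}$ members, where $\mathrm{Fib}_1=\mathrm{Fib}_2=1,\ldots$ are the Fibonacci numbers.
\end{theorem}

This theorem is elementary convex geometry. The real difficulty is to decide whether any of these dynamics is RSK-type.

\paragraph{RSK-type dynamics and main result.}
Throughout the paper we put
\begin{equation}\label{Gamma}
p=\max(q,t),\qquad s=\min(q,t),\qquad
\Gamma(q,t)=\frac{(p-s)(1-s)(1+ps)}{(1-ps)(1-p^2s)}.
\end{equation}
The \emph{row} and \emph{column} `dynamics' are the RSK-type fundamental `dynamics' of \cite{BP} with $\boldsymbol h=(1,\ldots,1)$ and $\boldsymbol h=(1,2,\ldots,N)$, respectively.

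\begin{theorem}\label{thm:main}
Let $q,t\in[0,1)$ and $N\ge3$. The following are equivalent.
\begin{enumerate}[\bf1.]
\item There is an RSK-type nearest neighbor Markov dynamics on arrays of depth $N$.
\item The row `dynamics' (if $t\le q$), or the column `dynamics' (if $t\ge q$), is a Markov process.
\item $\Gamma(q,t)\le1$.
\end{enumerate}
For $N=2$ the first two statements always hold.
\end{theorem}

We have $\Gamma=0$ on the diagonal and $\Gamma=p$ on the two axes, which recovers the known cases. On the other hand, $\Gamma\to1+s$ as $p\to1$ with $s$ fixed. So the region of nonexistence runs along the sides $q=1$ and $t=1$ of the square; for example, $\Gamma(0.95,0.3)\approx1.12$. In the Jack limit $t=q^\be\to1$ the condition becomes $\max(\be,1/\be)\le(5+\sqrt{33})/2$. Corollary~\ref{cor:all} describes all the dynamics in statement~1.

We also extend \cite[Prop.~8.2]{BP} from $t=0$ to all parameters.

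\begin{theorem}\label{thm:list}
Let $q\ne t$ and $N\ge2$. The fundamental `dynamics' of \cite{BP} which are Markov processes are exactly the following:
\begin{enumerate}[$\bullet$]
\item the push-block dynamics;
\item the right-pushing one with $\boldsymbol h=(1,\ldots,1)$ if $t<q$, and the left-pulling one with $\boldsymbol h=(1,2,\ldots,N-1)$ if $t>q$;
\item the row one if $t<q$, and the column one if $t>q$, provided that $N=2$ or $\Gamma(q,t)\le1$.
\end{enumerate}
\end{theorem}

\paragraph{Beyond nearest neighbors.}
A dynamics has \emph{range at most $m$} if a move can trigger only the $m$ closest free particles on either side. Let $\rng(q,t)$ be the least $m$ such that RSK-type Markov dynamics of range at most $m$ exist for all $N$. By Theorem~\ref{thm:main}, $\rng=1$ if and only if $\Gamma\le1$. For $\chi=1,2$, let $m_\chi$ be the least integer $m\ge1$ such that
\begin{equation}\label{mchi}
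\frac{(p-s)(ps)^m}{1-p(ps)^m}\le\chi\, m\,\frac{1-p}{1-s}.
\end{equation}

\begin{theorem}\label{thm:range}
For all $q,t\in[0,1)$ we have $\rng\le m_1<\infty$, and the range $\rng$ is attained by Dynamics~\ref{dyn:mono} below. Along any sequence of parameters with $m_1\to\infty$, we have $\rng/m_1\to1$ if $t<q$, and $\rng/m_2\to1$ if $t>q$.
\end{theorem}

Thus no single range works for all $(q,t)$. For instance, $\rng\sim\log(1-p)/\log s$ as $p\to1$ with $s\in(0,1)$ fixed. We do not have an exact formula for $\rng$ in the region $\Gamma>1$.

\paragraph{Method.}
Positivity is governed by alternating sums of the coefficients of the linear equations. In \S\ref{sec:means} we write these sums as means of a rational function over circles, and show that the Taylor coefficients of its factors have a monotonicity property. In \S\ref{sec:extremal} we solve an extremal problem for series with this property. This shows that one limiting configuration of five particles decides positivity at every depth, and Theorem~\ref{thm:main} follows in \S\ref{sec:rsk}. Theorem~\ref{thm:range} is proved in \S\ref{sec:range}.

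\section{Multivariate dynamics on interlacing arrays}\label{sec:setup}

\subsection{Notation}\label{sub:notation}

A \emph{pair} at level $k\ge2$ consists of $\mu\in\Z^{k-1}$ and $\la\in\Z^k$ with
\begin{equation}\label{interlace}
\la_1\ge\mu_1\ge\la_2\ge\ldots\ge\mu_{k-1}\ge\la_k.
\end{equation}
Here $\mu$ (denoted by $\bar\nu$ in \cite{BP}) is level $k-1$ after its update, and $\la$ is level $k$ before its update. The particle $\la_j$ is \emph{free} if $j=1$ or $\la_j<\mu_{j-1}$, and \emph{blocked} otherwise. Let $1=f_1<\ldots<f_\kappa$ be the indices of the free particles. For $1\le i\le\kappa-1$ we call $\mu_{f_{i+1}-1}$ the $i$th \emph{source}. The sources are the particles of $\mu$ which could have just moved. The $i$th source lies between the $i$th and the $(i+1)$st free particles.

Assume for a moment that $q,t>0$. Put
\begin{gather*}
x_j=q^{\la_{f_j}}t^{-f_j}\quad(1\le j\le\kappa),\qquad
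y_i=q^{\mu_{f_{i+1}-1}-1}t^{1-f_{i+1}}\quad(1\le i\le\kappa-1),\\
\theta=\frac tq,\qquad H(z)=\frac{1-\theta z}{1-z},\qquad
\tH(z)=\frac{1-z/\theta}{1-z}=\frac1{H(z/\theta)},
\end{gather*}
and define
\begin{equation}\label{ST}
\begin{aligned}
S_j&=\prod_{l<j}H\Big(\frac{x_l}{x_j}\Big)\prod_{l<j}\tH\Big(\frac{y_l}{x_j}\Big)
\prod_{l\ge j}H\Big(\frac{x_j}{y_l}\Big)\prod_{l>j}\tH\Big(\frac{x_j}{x_l}\Big),\\
T_i&=\prod_{l\le i}H\Big(\frac{x_l}{y_i}\Big)\prod_{l<i}\tH\Big(\frac{y_l}{y_i}\Big)
\prod_{l>i}H\Big(\frac{y_i}{y_l}\Big)\prod_{l>i}\tH\Big(\frac{y_i}{x_l}\Big).
\end{aligned}
\end{equation}
These are the nonzero quantities $S$ and $T$ of \cite[\S5.4]{BP}, numbered consecutively. The products there run over all particles, but the two factors coming from a blocked $\la_j$ and from $\mu_{j-1}$ have the form $H(z)\tH(\theta z)=1$.

Each $x_i/y_i$ is a monomial in $q,t$ divisible by $q$, and each $y_i/x_{i+1}$ is a monomial divisible by $t$. When no particle is blocked,
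\begin{equation}\label{ratios}
x_i/y_i=q^{\la_i-\mu_i+1},\qquad y_i/x_{i+1}=t\,q^{\mu_i-\la_{i+1}-1}.
\end{equation}
It follows that every factor in \eqref{ST} is a ratio of two binomials $1-q^at^b$ with $a,b\ge0$ and $a+b>0$. So for a fixed pair, $S_j$ and $T_i$ are positive continuous functions of $(q,t)\in[0,1)^2$. They equal $1$ for $q=t$. By \cite[\S6.3]{BP},
\begin{equation}\label{balance}
S_1+\ldots+S_\kappa=1+T_1+\ldots+T_{\kappa-1}.
\end{equation}

\subsection{Linear equations}

Let $a_1,\ldots,a_N>0$ be the parameters of the Macdonald process. In every multivariate dynamics the particle at level $1$ jumps at rate $a_1$, and a move which breaks interlacing forces the push that restores it. The remaining freedom is described by the next result, which the reader may take as a definition.

\begin{proposition}[{\cite[\S5.4]{BP}}]\label{prop:BP}
A multivariate Markov dynamics is the same as a choice, for each pair at each level $k=2,\ldots,N$, of numbers $w_j\ge0$ and $M_{ij}\ge0$ (where $1\le i\le\kappa-1$, $1\le j\le\kappa$) such that
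\begin{equation}\label{system}
w_j+\sum_iM_{ij}=S_j,\qquad\sum_jM_{ij}\le T_i.
\end{equation}
The $j$th free particle jumps independently at rate $a_kw_j$. A move of the $i$th source triggers the $j$th free particle with probability $M_{ij}/T_i$.
\end{proposition}

For a `dynamics' one keeps only the equations. A mixing is an affine combination of solutions $(w,M)$ with coefficients depending on the pair. A dynamics is RSK-type if $\sum_jM_{ij}=T_i$ for all $i$. By \eqref{balance} we then have $\sum_jw_j=1$, and $(w,M)$ is a coupling of the two sides of \eqref{balance}, as in the bijectivization of \cite{BuP2}. The range is at most $m$ if $M_{ij}=0$ unless $i-m<j\le i+m$. Nearest neighbor means $m=1$. In this case $M_{ii}$ describes \emph{pushing} and $M_{i,i+1}$ describes \emph{pulling}.

For $1\le i\le\kappa-1$ put
\begin{equation}\label{AB}
A_i=\sum_{l\le i}S_l-\sum_{l<i}T_l,\qquad B_i=A_i-T_i,\qquad W_i=w_1+\ldots+w_i,
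\end{equation}
and let $A_\kappa=1$, in agreement with \eqref{balance}. In the RSK-type nearest neighbor case, summing the first $i$ equations in \eqref{system} gives $M_{ii}=A_i-W_i$ and $M_{i,i+1}=W_i-B_i$, cf.\ \cite[\S6.3]{BP}. So the nonnegative solutions of this kind correspond to the probability vectors $w$ with
\begin{equation}\label{sandwich}
B_i\le W_i\le A_i,\qquad i=1,\ldots,\kappa-1.
\end{equation}

\begin{dynamics}[row and column `dynamics' of \cite{BP}]\label{dyn:row}
{\ }
\begin{enumerate}[(1)]
\item (independent jumps) One particle at level $k$ jumps, at rate $a_k$. It is the rightmost particle in the row `dynamics' ($W_i\equiv1$), and the leftmost free particle in the column `dynamics' ($W_i\equiv0$).
\item (triggered moves) The $i$th source pushes with `probability' $(A_i-W_i)/T_i$ and pulls with `probability' $(W_i-B_i)/T_i$.
\end{enumerate}
\end{dynamics}

\subsection{Chains and reflection}

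\begin{definition}
For $q,t\in(0,1)$, a \emph{$(q,t)$-chain} is a sequence of positive numbers $x_1,y_1,x_2,\ldots,y_{\kappa-1},x_\kappa$ with $x_i\le qy_i$ and $y_i\le tx_{i+1}$. For a chain we define $S_j,T_i,A_i,B_i$ by \eqref{ST} and \eqref{AB}. They do not change when the chain is rescaled.
\end{definition}

Every pair gives a chain. Its \emph{reflection} $x'_j=1/x_{\kappa+1-j}$, $y'_i=1/y_{\kappa-i}$ is a $(t,q)$-chain. Exchanging $q$ and $t$ exchanges $H$ and $\tH$, so \eqref{ST} and \eqref{balance} give
\begin{equation}\label{reflect}
S'_j=S_{\kappa+1-j},\qquad T'_i=T_{\kappa-i},\qquad A'_i=1-B_{\kappa-i},\qquad B'_i=1-A_{\kappa-i}.
\end{equation}
This is a form of the duality under transposition of Young diagrams used in \cite{BuP}, \cite{AF}. It reduces the case $t>q$ to the case $t<q$.

\section{Classification of nearest neighbor Markov dynamics}\label{sec:class}

\subsection{Greedy dynamics}

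Fix a pair. Put $n=2\kappa-2$, $e_{2i-1}=M_{ii}$, $e_{2i}=M_{i,i+1}$, and $(C_1,\ldots,C_{n+1})=(S_1,T_1,S_2,\ldots,S_\kappa)$. Eliminating $w$ from \eqref{system}, we identify the nonnegative nearest neighbor solutions with the polytope
\[
\mathcal P=\{e\in\R_{\ge0}^n\colon e_{l-1}+e_l\le C_l,\ l=1,\ldots,n+1\},\qquad e_0=e_{n+1}=0.
\]
View $e_l$ as a weight on the edge joining the nodes $l$ and $l+1$ of a path. A node is \emph{saturated} if its inequality is an equality.

\begin{dynamics}[greedy dynamics]
Let $\boldsymbol\epsilon\in\{0,+,-\}^{2N-2}$. For each pair use the first $n$ letters of $\boldsymbol\epsilon$, and start from $e=0$. Visit the edges marked $+$ in increasing order, and then the edges marked $-$ in decreasing order. Raise the weight of each visited edge as far as is possible within $\mathcal P$. Call the result $e^{\boldsymbol\epsilon}$.
\begin{enumerate}[(1)]
\item (independent jumps) The $j$th free particle jumps at rate $a_k(S_j-e^{\boldsymbol\epsilon}_{2j-2}-e^{\boldsymbol\epsilon}_{2j-1})$.
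\item (triggered moves) The $i$th source pushes with probability $e^{\boldsymbol\epsilon}_{2i-1}/T_i$ and pulls with probability $e^{\boldsymbol\epsilon}_{2i}/T_i$.
\end{enumerate}
\end{dynamics}

Since $e^{\boldsymbol\epsilon}\in\mathcal P$, this is a Markov process for all $q,t\in[0,1)$.

\subsection{Extreme solutions}

The next argument is the standard one for transportation polytopes, cf.\ \cite{KW}.

\begin{proposition}\label{prop:vertices}
The points $e^{\boldsymbol\epsilon}$ are exactly the vertices of $\mathcal P$.
\end{proposition}
\begin{proof}
Replacing coordinates by zeros preserves $\mathcal P$. Hence $e^{\boldsymbol\epsilon}$ is obtained from the face $\{e_l=0\text{ whenever }\epsilon_l=0\}$ by maximizing the other coordinates one after another. Each maximization passes to a face, so $e^{\boldsymbol\epsilon}$ is a vertex.

Conversely, let $e$ be a vertex, and take a maximal subpath whose edges have positive weights. It has at most one unsaturated node. Otherwise we could add $\delta,-\delta,\delta,\ldots$ to the edges between two such nodes, for small $\delta$ of either sign. Choose a root in the subpath so that all its other nodes are saturated. Mark its edges before the root by $+$ and those after the root by $-$. Do this for each subpath, and mark the edges of weight zero by $0$.

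By induction, the greedy procedure gives every visited edge $l$ the weight $e_l$. Indeed, this weight is allowed, because the resulting vector is coordinatewise at most $e$. No larger weight is allowed, because the endpoint farther from the root is saturated in $e$, and its other edge already has its final weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
A nearest neighbor Markov dynamics is a choice of a point of $\mathcal P$ for each pair. So the first claim follows from Proposition~\ref{prop:vertices}. For the second, take a pair with $\kappa=N$. Every vertex of $\mathcal P$ must come from a member of the list. Each matching of the path is the support of a vertex: mark its edges by $+$ and the others by $0$. A path with $2N-1$ nodes has $\mathrm{Fib}_{2N}$ matchings.
\end{proof}

\section{Alternating sums as means over circles}\label{sec:means}

In \S\S\ref{sec:means}--\ref{sec:extremal} we assume that $0<t<q<1$, and put $c=1-\theta\in(0,1)$. We write $\mean\Psi_r$ for the mean of $\Psi$ over the circle $|z|=r$.

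\subsection{Generating function}

Fix a chain and set $y_0=0$. For $0\le i\le\kappa-1$, call $[y_i,x_{i+1}]$ the $i$th \emph{block}, and put
\begin{equation}\label{K}
\sigma_i=\frac{y_i}{\theta x_{i+1}}\in[0,q],\qquad
K_i=c\,\frac{1-\sigma_i}{1-\theta\sigma_i}\ge c\,\frac{1-q}{1-t},
\end{equation}
\begin{equation}\label{g}
g_i(z)=\frac{(z-y_i/\theta)(z-\theta x_{i+1})}{(z-y_i)(z-x_{i+1})}
=1+K_i\Big(\frac{x_{i+1}}{z-x_{i+1}}-\frac{y_i}{z-y_i}\Big).
\end{equation}
Thus $g_0(z)=H(x_1/z)$, and for $i\ge1$,
\begin{equation}\label{gforms}
g_i(z)=\frac{H(x_{i+1}/z)}{H\big(y_i/(\theta z)\big)}
=\frac{H(z/y_i)}{H\big(z/(\theta x_{i+1})\big)}
=\frac{\theta}{H\big(y_i/(\theta z)\big)\,H\big(z/(\theta x_{i+1})\big)}.
\end{equation}
For $|z|>x_{i+1}$ and for $|z|<y_i$, respectively, \eqref{g} expands as
\begin{equation}\label{gseries}
g_i(z)=1+K_i\sum_{n\ge1}(x_{i+1}^n-y_i^n)z^{-n},\qquad
g_i(z)=1+K_i\sum_{n\ge1}(y_i^{-n}-x_{i+1}^{-n})z^n.
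\end{equation}
Both series have nonnegative coefficients. Grouping the factors of \eqref{ST} by blocks, we get
\begin{equation}\label{residues}
cS_j=K_{j-1}\prod_{l\ne j-1}g_l(x_j),\qquad cT_i=K_i\prod_{l\ne i}g_l(y_i).
\end{equation}

\begin{proposition}\label{prop:means}
Let $\Phi=g_0g_1\cdots g_{\kappa-1}$ and $1\le i\le\kappa-1$. Then
\[
\mean\Phi_r=\theta+cA_i\quad\text{for }x_i<r<y_i,\qquad
\mean\Phi_r=\theta+cB_i\quad\text{for }y_i<r<x_{i+1}.
\]
\end{proposition}
\begin{proof}
By \eqref{g} and \eqref{residues}, the function $\Phi(z)/z$ has residue $\theta$ at $0$, residue $cS_j$ at $x_j$, and residue $-cT_i$ at $y_i$. Apply the residue theorem.
\end{proof}

Encoding such weights by partial fractions goes back to Kerov \cite{Ker}; compare also the use of Lagrange interpolation in \cite{AF}.

\subsection{Lower bounds}

\begin{lemma}\label{lem:neg}
Let $\be_0>\al_1>\be_1>\ldots>\al_d>\be_d\ge0$, where $d\ge0$. Then all Taylor coefficients of
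$V(z)=\prod_{l=1}^dH(\al_lz)\big/\prod_{l=0}^dH(\be_lz)$,
except the constant term $1$, are nonpositive.
\end{lemma}
\begin{proof}
We have $V(z)=C(\theta z)/C(z)$, where
\[
C(z)=\frac1{1-\be_dz}\prod_{l=1}^d\frac{1-\al_lz}{1-\be_{l-1}z}.
\]
Each factor of $C$ has nonnegative coefficients. By interlacing,
\[
\frac{\prod_{l=0}^d(u-\be_l)}{\prod_{l=1}^d(u-\al_l)}=u-b_0-\sum_{l=1}^d\frac{b_l}{u-\al_l},
\]
with $b_0=\sum\be_l-\sum\al_l\ge0$ and $b_l>0$ for $l\ge1$. Setting $u=1/z$ gives $1/C(z)=1-\sum_{n\ge1}\nu_nz^n$ with $\nu_n\ge0$. Therefore
\[
1-V(z)=C(\theta z)\Big(\frac1{C(\theta z)}-\frac1{C(z)}\Big)=C(\theta z)\sum_{n\ge1}\nu_n(1-\theta^n)z^n
\]
has nonnegative coefficients.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Psi$ be a product of distinct factors $g_i$, and suppose that $r>0$ is not a pole of $\Psi$.

{\bf1.} If $r$ lies in none of the blocks of these factors, then the Laurent series of $\Psi$ on $|z|=r$ has nonnegative coefficients, and $\mean\Psi_r\ge1$.

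{\bf2.} In all cases $\mean\Psi_r\ge\theta$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{gseries}. For the second, let $r$ lie in the block of a factor $g_i$. If $i=0$, then $\mean\Psi_r=\Psi(0)=\theta$.

If $i\ge1$, use the first form in \eqref{gforms} for the factors $g_l$ with $l<i$, the second form for $l>i$, and the third form for $g_i$. This gives $\Psi(z)=\theta\,U(1/z)V(z)$. Since $y_l<\theta x_{l+1}<x_{l+1}<y_{l+1}$, both $U$ and $V$ are as in Lemma~\ref{lem:neg}, with $\be_0=y_i/\theta$ and $\be_0=1/(\theta x_{i+1})$, respectively. The series $U(1/z)$ converges for $|z|>y_i$, and $V(z)$ converges for $|z|<x_{i+1}$. Hence $\mean\Psi_r=\theta\big(1+\sum_{n\ge1}U_nV_n\big)\ge\theta$.
\end{proof}

\begin{corollary}\label{cor:signs}
Let $q,t\in[0,1)$. For every pair we have $A_i\ge1$ and $B_i\ge0$ if $t\le q$, while $A_i\le1$ and $B_i\le0$ if $t\ge q$.
\end{corollary}
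\begin{proof}
For chains with $0<t<q$, combine Propositions~\ref{prop:means} and \ref{prop:lower}. The other cases follow by \eqref{reflect} and continuity.
\end{proof}

\subsection{Admissible series}

\begin{definition}
Let $\al>0$. A series $R(z)=1+\sum_{n\ge1}R_nz^n$ is \emph{$\al$-admissible} if
\[
R_n=c\,\al^n(1-\om_n),\qquad\text{where $0\le\om_n\le1$ and $\om_n/n$ is nonincreasing in $n\ge1$.}
\]
The choice $\om\equiv0$ gives $R^*(z)=H(\al z)$.
\end{definition}

Put
\[
\mathcal L_i(z)=(g_0\cdots g_{i-1})(1/z),\qquad\mathcal R_i(z)=(g_{i+1}\cdots g_{\kappa-1})(z),
\]
so that $\Phi(z)=\mathcal L_i(1/z)\,g_i(z)\,\mathcal R_i(z)$. By convention, $y_\kappa=\infty$.

\begin{proposition}\label{prop:adm}
For $1\le i\le\kappa-1$, the series $\mathcal L_i$ is $\al$-admissible if $\al\ge x_i$, and $\mathcal R_i$ is $\al$-admissible if $\al\ge1/y_{i+1}$.
\end{proposition}
\begin{proof}
Let $R$ be either function. It is rational, finite at infinity, and has simple poles, all in $[1/\al,\infty)$. So $R(z)=R(\infty)+\sum_b\gamma_b/(1-bz)$, with finitely many $b\in(0,\al]$. The mean of $1/(1-bz)$ over $|z|=1/u$ is $1$ for $b<u$ and $0$ for $b>u$. As $R(0)=1$, we get $\mean R_{1/u}=1-\sum_{b>u}\gamma_b$. Thus for $n\ge1$,
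\[
R_n=\sum_b\gamma_bb^n=\int_0^\al nu^{n-1}\big(1-\mean R_{1/u}\big)\,du,
\]
which is the same as
\[
\frac{\om_n}n=\frac1c\int_0^1u^{n-1}\big(\mean R_{1/(\al u)}-\theta\big)\,du.
\]
The integrand is nonnegative by Proposition~\ref{prop:lower}.2. Hence $\om_n/n$ is nonnegative and nonincreasing. Finally, $R_n\ge0$ by \eqref{gseries}, so $\om_n\le1$.
\end{proof}

\section{An extremal problem}\label{sec:extremal}

Fix $\rho$ with $0<\rho\le\sqrt\theta$. For a series $R$ with $R_0=1$ put
\[
\mathcal D(R)=\sum_{n\ge1}R_n^2,\qquad\mathcal E(R)=\sum_{n,m\ge0}R_nR_m\,\rho^{|n-m|}.
\]

\begin{proposition}\label{prop:extremal}
Let $0<\al\le\rho$. Among the $\al$-admissible series, the ratio $\mathcal D(R)/\mathcal E(R)$ is maximal at $R^*(z)=H(\al z)$.
\end{proposition}
\begin{proof}
Put
\[
\xi=\al^2,\qquad\eta=\al\rho,\qquad\zeta=\frac c{1-\eta},\qquad\ell=\frac{1-\xi}{1-\eta}=1+u.
\]
We have $c\le1-\rho^2\le1-2\eta+\xi$, the last step being $(\rho-\al)^2\ge0$. Hence
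\begin{equation}\label{params}
0<\xi\le\eta<1,\qquad0\le u<1,\qquad0<\zeta\le1-u.
\end{equation}
Summing geometric series gives
\begin{equation}\label{Estar}
\mathcal E^*:=\mathcal E(R^*)=1+2\zeta\eta+\zeta^2\xi(1+\eta)/\ell.
\end{equation}
Let $v(w)=2w-w^2$ and $v_n=v(\om_n)$. Let $Z$ and $Z'$ be geometric random variables with $\mathbb P(Z=n)=(1-\xi)\xi^{n-1}$ and $\mathbb P(Z'=n)=(1-\eta)\eta^{n-1}$, $n\ge1$. Since $(1-\om_n)^2=1-v_n$, we have $\mathcal D(R)=\mathcal D(R^*)(1-\E v_Z)$. So we must prove that
\begin{equation}\label{goal}
\mathcal E^*-\mathcal E(R)\le\mathcal E^*\cdot\E v_Z.
\end{equation}
We do this in three steps.

\smallskip
\textbf{1.} By definition,
\[
\mathcal E^*-\mathcal E(R)=2c\sum_{n\ge1}\om_n\eta^n
+c^2\sum_{m\ge1}\Big(v_m\xi^m+2\sum_{n=1}^{m-1}(\om_n+\om_m-\om_n\om_m)\xi^n\eta^{m-n}\Big).
\]
All terms are nonnegative. For $1\le n\le m$ we use first $\xi^n\eta^{m-n}\le\xi\eta^{m-1}$, and then $\om_n\om_m\ge\frac nm\om_m^2$. The sum over $m$ is then at most $\xi\sum_m\eta^{m-1}d_m$, where
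\[
d_m=mv_m+2\sum_{n=1}^{m-1}\om_n.
\]
Concavity of $v$ and the bound $n(\om_{n+1}-\om_n)\le\om_n$ give $n(v_{n+1}-v_n)\le2(1-\om_n)\om_n$. Therefore
\[
d_1=v_1,\qquad d_{n+1}-d_n=v_{n+1}+n(v_{n+1}-v_n)+2\om_n\le v_{n+1}+2v_n.
\]
Summation by parts yields $(1-\eta)\sum_m\eta^{m-1}d_m\le(1+2\eta)\sum_m\eta^{m-1}v_m$. We conclude that
\begin{equation}\label{step1}
\mathcal E^*-\mathcal E(R)\le\E f(\om_{Z'}),\qquad
f(w):=2\zeta\eta\,w+\zeta^2\xi(1+2\eta)\,v(w)\quad(0\le w\le1).
\end{equation}

\smallskip
\textbf{2.} Set $f(w)=f(1)$ for $w>1$. Then $f$ is nondecreasing and concave on $[0,\infty)$. Realize $Z'$ as a sum of $Z$ independent geometric variables on $\{1,2,\ldots\}$ with mean $\ell$. Then $Z'\ge Z$ and $\E(Z'\mid Z)=\ell Z$. Admissibility gives $\om_{Z'}\le\om_ZZ'/Z$. By Jensen's inequality, applied conditionally on $Z$,
\begin{equation}\label{step2}
\E f(\om_{Z'})\le\E f(\ell\om_Z).
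\end{equation}

\smallskip
\textbf{3.} By \eqref{step1} and \eqref{step2}, inequality \eqref{goal} follows once we show that $f(\ell w)\le\mathcal E^*v(w)$ for $0\le w\le1$. On $[1/\ell,1]$ the left side is constant and the right side increases. On $(0,1/\ell]$ both sides become affine after division by $w$. So it suffices to consider $w\to0$ and $w=1/\ell$, that is, to check that
\begin{equation}\label{ends}
\tfrac12\ell f'(0)\le\mathcal E^*\quad\text{and}\quad Jf(1)\le\mathcal E^*,\qquad
\text{where }J=\frac{\ell^2}{2\ell-1}=1+\frac{u^2}{1+2u}.
\end{equation}
For the first inequality, note that $0\le(1+2\eta)\ell-(1+\eta)/\ell\le3\ell-2/\ell\le1+5u$. Then \eqref{params} and \eqref{Estar} give
\begin{align*}
\tfrac12\ell f'(0)-(\mathcal E^*-1)
&=\zeta^2\xi\Big((1+2\eta)\ell-\frac{1+\eta}\ell\Big)-\zeta\eta(1-u)\\
&\le\zeta^2\eta(1+5u)-\zeta^2\eta\le5u(1-u)^2\le\frac{20}{27}<1.
\end{align*}
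For the second, in the same way,
\begin{align*}
Jf(1)-(\mathcal E^*-1)
&=2\zeta\eta(J-1)+\zeta^2\xi\Big((1+2\eta)J-\frac{1+\eta}\ell\Big)\\
&\le2(1-u)(J-1)+(1-u)^2\Big(3J-\frac2\ell\Big)\\
&=1-u^2(5-3u)\Big(\frac1{1+u}-\frac{1-u}{1+2u}\Big)\le1.
\end{align*}
This proves \eqref{ends}, and hence the proposition.
\end{proof}

\section{RSK-type nearest neighbor dynamics}\label{sec:rsk}

\subsection{The critical configuration}

Let $0<t<q<1$, and consider the following pair at level $3$:
\begin{equation}\label{critical}
\la=(d+1,d,0),\qquad\mu=(d+1,d),\qquad d\to\infty.
\end{equation}
By \eqref{ratios}, the consecutive ratios of its chain are $q,\,t,\,q,\,tq^{d-1}$. From \eqref{ST},
\[
S_1\to H(q)\tH(qt)H(q^2t)=\frac{(1-t)(1+q)(1-qt^2)}{(1-qt)(1-q^2t)},\qquad
T_1\to H(q)H(qt)\tH(t)=\frac{1-t^2}{1-qt}.
\]
Since $(1+q)(1-qt^2)-(1+t)(1-q^2t)=(q-t)(1+qt)$, we obtain
\begin{equation}\label{limitB}
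B_1=S_1-T_1\to\Gamma(q,t).
\end{equation}
The next proposition says that this is the only obstruction to $B_i\le1$.

\begin{proposition}\label{prop:upper}
If $0<t<q<1$ and $\Gamma(q,t)\le1$, then $B_i\le1$ for every chain and every $i$.
\end{proposition}
\begin{proof}
Rescale the chain so that $y_i=\rho$ and $x_{i+1}=1/\rho$. Then $\rho^2\le t<\theta$. By \eqref{g} and \eqref{gforms}, on the unit circle
\begin{equation}\label{gcircle}
g_i(z)=1-K_i\sum_{n\in\Z}\rho^{|n|}z^n=\frac{\theta}{|H(\rho z/\theta)|^2}\ge0.
\end{equation}
Put $\al=q\rho$. Since $x_i\le\al$ and $1/y_{i+1}\le\al$, both $\mathcal L_i$ and $\mathcal R_i$ are $\al$-admissible by Proposition~\ref{prop:adm}. Proposition~\ref{prop:means} and the Cauchy--Schwarz inequality give
\[
\theta+cB_i=\big\langle\overline{\mathcal L_i}\,\mathcal R_i\,g_i\big\rangle_1
\le\big\langle|\mathcal L_i|^2g_i\big\rangle_1^{1/2}\big\langle|\mathcal R_i|^2g_i\big\rangle_1^{1/2}.
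\]
So it suffices to show that $\mean{|R|^2g_i}_1\le1$ for every $\al$-admissible $R$. By \eqref{gcircle},
\[
\mean{|R|^2g_i}_1=1+\mathcal D(R)-K_i\,\mathcal E(R).
\]
The required inequality is therefore $\mathcal D(R)/\mathcal E(R)\le K_i$. By Proposition~\ref{prop:extremal} it is enough to verify it for $R^*(z)=H(q\rho z)$.

Write $H(qz)/H(z/\theta)=\sum_nb_nz^n$ for $|z|<1$. The $b_n$ do not depend on $\rho$, and \eqref{gcircle} gives
\[
\mean{|R^*|^2g_i}_1=\theta\sum_{n\ge0}b_n^2\rho^{2n}.
\]
This increases with $\rho$, so we may take $\rho^2=t$. But then $H(q\rho/z)g_i(z)H(q\rho z)$ is the limit of the function $\Phi$ of the rescaled chain of \eqref{critical}. By Proposition~\ref{prop:means} and \eqref{limitB}, its mean is $\theta+c\,\Gamma(q,t)\le1$.
\end{proof}

\subsection{Existence and classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly 2 implies 1.

Assume 3, and let $t\le q$. We claim that $B_i\le1$ for all pairs. For $0<t<q$ this is Proposition~\ref{prop:upper}. For $t=q$ we have $B_i=0$. For $t=0<q$ it follows by continuity, because $\Gamma(q,t)<1$ for small $t>0$. Also $A_i\ge1$ by Corollary~\ref{cor:signs}. So $W_i\equiv1$ satisfies \eqref{sandwich}, and the row `dynamics' is Markov. For $t>q$, the same argument applied to the reflected chains gives $B_i\le0\le A_i$, so the column `dynamics' is Markov. Thus 3 implies 2.

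Now assume that $\Gamma>1$. Then $0<s<p$. If $t<q$, the pair \eqref{critical} has $B_1>1$ for large $d$. If $t>q$, take $\la=(d,1,0)$ and $\mu=(2,1)$. The reflected chain has consecutive ratios $t,\,q,\,t,\,q^{d-1}$, so $A_2\to1-\Gamma<0$ by \eqref{reflect} and \eqref{limitB}. In both cases no probability vector satisfies \eqref{sandwich}. Thus 1 implies 3.

For $N=2$ we have $\kappa\le2$, and only $\kappa=2$ needs checking. Then $B_1=1-S_2<1$ and $A_1=S_1>0$. Together with Corollary~\ref{cor:signs} this gives statement 2.
\end{proof}

\begin{corollary}\label{cor:all}
Let $\Gamma(q,t)\le1$. The RSK-type nearest neighbor Markov dynamics correspond bijectively to the choices, for each pair, of a probability vector $w$ such that for all $i$,
\[
w_{i+1}+\ldots+w_\kappa\le1-B_i\quad\text{if }t\le q,\qquad\qquad
w_1+\ldots+w_i\le A_i\quad\text{if }t\ge q.
\]
The right-hand sides lie in $[0,1]$.
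\end{corollary}
\begin{proof}
By Corollary~\ref{cor:signs}, the other half of \eqref{sandwich} holds automatically and the right-hand sides are at most $1$. They are nonnegative by Theorem~\ref{thm:main}.
\end{proof}

So for each pair the allowed vectors of jump rates form a Pitman--Stanley polytope \cite{PS}.

\subsection{Fundamental `dynamics'}

The fundamental `dynamics' of \cite[\S6.5]{BP}, other than the push-block one ($M=0$), are specified by one index $h$ for each level $k\ge2$. For pairs without blocked particles they act as follows.
\begin{enumerate}[$\bullet$]
\item The RSK-type solution with index $h\le k$ has $w_h=1$ and all other $w_j=0$.
\item The right-pushing solution with index $h\le k-1$ has $M_{hh}=T_h$ and all other $M_{ij}=0$. Thus $w_h=S_h-T_h$.
\item The left-pulling solution with index $h\le k-1$ has $M_{h,h+1}=T_h$ and all other $M_{ij}=0$. Thus $w_{h+1}=S_{h+1}-T_h$.
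\end{enumerate}
For a general pair, in the last two solutions the particle $\mu_h$ pushes (respectively, pulls) with probability one if it is a source, and $M=0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The push-block dynamics is Markov because $S_j>0$. In the right-pushing solution with $h=1$, the only rate in question is $S_1-T_1=B_1$. In the left-pulling solution with $h=k-1$, it is $S_\kappa-T_{\kappa-1}=1-A_{\kappa-1}$. By Corollary~\ref{cor:signs} these are nonnegative for $t<q$ and for $t>q$, respectively. The third item of the list is settled by Theorem~\ref{thm:main}.

To exclude the other solutions, fix $i\le k-1$ and take $\la_i=\mu_i=\la_{i+1}+1$. Let all other consecutive differences in \eqref{interlace} tend to infinity. Put $\delta=(q-t)/(1-qt)$. By \eqref{ST},
\[
S_i\to\frac{(1-t)(1+q)}{1-qt}=1+\delta,\qquad S_{i+1}\to\frac{(1+t)(1-q)}{1-qt}=1-\delta,
\]
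while all other $S_j$ and all $T_j$ tend to $1$. In each remaining case, a quantity which should be nonnegative tends to $-|\delta|$:
\begin{center}
\begin{tabular}{l|lll|lll}
&\multicolumn{3}{c|}{$t<q$}&\multicolumn{3}{c}{$t>q$}\\\hline
RSK-type&$h\ge2$&$i=1$&$W_1-B_1$&$h\le k-1$&$i=k-1$&$A_{k-1}-W_{k-1}$\\
right-pushing&$h\ge2$&$i=h-1$&$w_h$&any $h$&$i=h$&$w_h$\\
left-pulling&any $h$&$i=h$&$w_{h+1}$&$h\le k-2$&$i=h+1$&$w_{h+1}$
\end{tabular}
\end{center}
Hence the list is complete.
\end{proof}

\subsection{Jack degeneration}

Let $t=q^\be$ with $\be>0$ fixed, and let $q\to1$. In this limit each binomial $1-q^at^b$ in $S_j$ and $T_i$ is replaced by $a+b\be$. System \eqref{system} then describes multivariate dynamics with Jack parameter $\be$. The push-block one was studied in \cite{GS}.

\begin{corollary}
For $N\ge3$, an RSK-type nearest neighbor Markov dynamics with Jack parameter $\be$ exists if and only if $\max(\be,1/\be)\le(5+\sqrt{33})/2$.
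\end{corollary}
\begin{proof}
With $b=\max(\be,1/\be)$, we have $\Gamma(q,q^\be)\to2b(b-1)/\big((b+1)(b+2)\big)$. This is at most $1$ exactly when $b^2-5b-2\le0$. If the inequality is strict, pass to the limit in Theorem~\ref{thm:main}. The case of equality follows by continuity in $\be$.

For the converse, use the two pairs from the proof of that theorem. The factors of \eqref{ST} which depend on $d$ still tend to $1$ as $d\to\infty$ after the limit $q\to1$ has been taken. So \eqref{limitB} holds with $\Gamma$ replaced by its limit.
\end{proof}

\section{RSK-type dynamics of minimal range}\label{sec:range}

\subsection{Monotone dynamics}

The following dynamics uses the monotone coupling (the northwest corner rule) of the two sides of \eqref{balance}.

\begin{dynamics}[monotone dynamics]\label{dyn:mono}
Let $t\le q$. Cut the segment $[0,S_1+\ldots+S_\kappa]$ into consecutive intervals $I_0,I_1,\ldots,I_{\kappa-1}$ of lengths $1,T_1,\ldots,T_{\kappa-1}$. Cut it also into consecutive intervals $J_1,\ldots,J_\kappa$ of lengths $S_1,\ldots,S_\kappa$.
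\begin{enumerate}[(1)]
\item (independent jumps) The $j$th free particle jumps at rate $a_k|I_0\cap J_j|$.
\item (triggered moves) The $i$th source triggers the $j$th free particle with probability $|I_i\cap J_j|/T_i$.
\end{enumerate}
For $t>q$, do the same with the sources and the free particles numbered in the opposite order.
\end{dynamics}

By Proposition~\ref{prop:BP}, this is an RSK-type Markov dynamics for all $q,t$. In the rest of this section, if $t>q$, we use the opposite numbering and the reflected chains. This does not affect the range.

\begin{proposition}\label{prop:hall}
For a given pair, a nonnegative RSK-type solution of range at most $m$ exists if and only if
\begin{equation}\label{hall}
A_i-1\le T_i+\ldots+T_{i+m-1}\qquad\text{whenever }1\le i\le\kappa-1-m.
\end{equation}
In this case the solution in Dynamics~\ref{dyn:mono} has range at most $m$.
\end{proposition}
\begin{proof}
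If the range is at most $m$, the sources numbered $i+m$ and higher trigger only free particles numbered $i+1$ and higher. Hence $\sum_{l\ge i+m}T_l\le\sum_{l>i}S_l$. By \eqref{balance} this is \eqref{hall}.

Conversely, \eqref{hall} says that $J_i$ ends no later than $I_{i+m}$ begins. The inequality $A_{i+1}\ge1$ of Corollary~\ref{cor:signs} says that $I_i$ ends no later than $J_{i+1}$ ends. So $|I_i\cap J_j|=0$ unless $i-m<j\le i+m$.
\end{proof}

\subsection{A bound independent of the depth}

If $s=0$ or $s=p$, then $\rng=m_1=1$. So let $0<s<p$. We apply \S\ref{sec:means} with $(p,s)$ in place of $(q,t)$; thus $\theta=s/p$. Put
\[
\varphi(z)=\frac z{1-z},\qquad\tau=\frac{1-p}{1-s},\qquad F(m)=c\,\varphi\big(p(ps)^m\big).
\]
Then $H=1+c\varphi$, and \eqref{mchi} reads $F(m)\le\chi m\tau$.

\begin{proposition}\label{prop:window}
For every chain and $1\le i\le\kappa-1-m$,
\begin{equation}\label{window}
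A_i-1-\sum_{l=i}^{i+m-1}T_l\le c\,\varphi\Big(\frac{x_i}{y_{i+m}}\Big)-\tau\sum_{l=i}^{i+m-1}G_l,
\qquad G_l:=\prod_{j=i}^{l-1}g_j(y_l)\ge1.
\end{equation}
In particular, $\rng\le m_1$.
\end{proposition}
\begin{proof}
Let $\Psi_l(z)=\mathcal L_i(1/z)\mathcal R_l(z)$. Since $g_l\Psi_l=\Psi_{l-1}$ and $\Psi_{i-1}=\Phi$,
\[
\Phi=\Psi_{i+m-1}+\sum_{l=i}^{i+m-1}(g_l-1)\Psi_l.
\]
Take means over a circle of radius $r\in(x_i,y_i)$. The left side gives $1+c(A_i-1)$. By Proposition~\ref{prop:adm}, $\mean{\Psi_{i+m-1}}_r\le1+c^2\varphi(x_i/y_{i+m})$.

The Laurent series of $\Psi_l$ in $x_i<|z|<y_{l+1}$ has nonnegative coefficients and constant term at least $1$. The $n$th Taylor coefficient of $g_l-1$ is at most $K_ly_l^{-n}$. Hence, by \eqref{residues} and \eqref{K},
\[
\mean{(g_l-1)\Psi_l}_r\le K_l\big(\Psi_l(y_l)-1\big)\le K_lG_l\big(\Psi_l(y_l)-1\big)
=cT_l-K_lG_l\le cT_l-c\tau G_l.
\]
This proves \eqref{window}. As $x_i/y_{i+m}\le p(ps)^m$, its right side is at most $F(m)-m\tau$. So \eqref{hall} holds for $m=m_1$.
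\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The first claim follows from Propositions~\ref{prop:hall} and \ref{prop:window}. Now let $m_1\to\infty$. Since $c\le\log(1/\theta)$ and $s\le\theta$,
\begin{equation}\label{phibound}
c\,\varphi(s^u)\le c\,\varphi(\theta^u)\le1/u\qquad\text{for }u>0.
\end{equation}
Hence $(m_1-1)\tau<F(m_1-1)\le1/(m_1-1)$, and so $\tau\to0$. Also $m_1\le2m_2$, so $m_2\to\infty$. Fix $\varepsilon\in(0,1)$. Put $\chi=1$ if $t<q$ and $\chi=2$ if $t>q$.

\smallskip
\textbf{1.} \emph{Upper bound.} For $t<q$ we already know that $\rng\le m_1$. Let $t>q$ and $m=\lceil(1+\varepsilon)m_2\rceil$. By \S\ref{sub:notation}, in the reflected chain of any pair each $x_l/y_l$ has the form $ps^n$ with $n\ge0$. Fix $i$. Let $\varrho m$ be the number of $l$ with $i<l<i+m$ and $x_l/y_l\le ps$, so that $0\le\varrho<1$. For the other $l$ in this interval we have $x_l/y_l=p$, and
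\[
G_l\ge g_{l-1}(y_l)=\frac{H(p)}{H(p\sigma_{l-1})}\ge\frac{H(p)}{H(p^2)}=2-\frac{(1-p)(1+s)}{1-ps}\ge2-2\tau.
\]
Thus $\sum_lG_l\ge m(2-\varrho-2\tau)-1$.

Next, $x_i/y_{i+m}\le X_0s^{\varrho m}$, where $X_0=p(ps)^m$. Since $(1-e^{-u})/u$ decreases, we have $\log p/\log s\le\tau$, and so $\log X_0/\log s\le m(1+2\tau)$. Since $u\varphi(e^{-u})$ decreases,
\[
c\,\varphi\Big(\frac{x_i}{y_{i+m}}\Big)\le F(m)\,\frac{\log X_0}{\log(X_0s^{\varrho m})}
\le\frac{2m\tau}{1+\varepsilon}\cdot\frac{1+2\tau}{1+\varrho}
\le m\tau(2-\varrho)\,\frac{1+2\tau}{1+\varepsilon}.
\]
Here we used $F(m)\le F(m_2)\le2m_2\tau$ and $(1+\varrho)(2-\varrho)\ge2$. So the right side of \eqref{window} is eventually negative, uniformly over all pairs and all $i$. Hence eventually $\rng\le\lceil(1+\varepsilon)m_2\rceil$.

\smallskip
\textbf{2.} \emph{Lower bound.} Let $n=m_\chi-1$ and $m=\lfloor(n-1)/(1+\varepsilon)\rfloor$. Consider a chain with $\kappa=m+2$ and
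\[
x_1/y_1=\gamma_0,\qquad y_l/x_{l+1}=s\ \text{ and }\ x_{l+1}/y_{l+1}=\gamma\quad(1\le l\le m),\qquad x_{m+2}\to\infty.
\]
If $t<q$, let $\gamma_0\in[ps,s]$ and $\gamma\in[ps^\varepsilon,s^\varepsilon]$ be powers of $p$. If $t>q$, let $\gamma_0=ps$ and $\gamma=p$. By \eqref{ratios}, such chains come from pairs. It suffices to violate \eqref{hall} strictly in the limit $x_{m+2}\to\infty$, in which
\[
\Phi(z)=H(x_1/z)\,g_1(z)\cdots g_m(z)\,H(z/y_{m+1}).
\]
By \eqref{gseries}, deleting $g_1,\ldots,g_m$ can only decrease $\mean\Phi_r$ for $x_1<r<y_1$. Moreover, $x_1/y_{m+1}=\gamma_0(\gamma s)^m\ge p(ps)^n$. Hence
\begin{equation}\label{Alower}
A_1-1\ge c\,\varphi(x_1/y_{m+1})\ge F(n)>\chi n\tau.
\end{equation}
On the other hand, for $1\le l\le m$ we have $x_1/y_l\le s^l$ and $y_l/y_{m+1}\le s^{m+1-l}$. By \eqref{residues} and \eqref{phibound},
\[
T_l\le\tau\Big(1+\frac1l\Big)\Big(1+\frac1{m+1-l}\Big)\prod_{1\le j\le m,\ j\ne l}g_j(y_l).
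\]
By \eqref{gseries}, $g_j(y_l)-1$ equals $c\tau\big(\varphi(y_l/y_j)-\varphi(y_l/x_{j+1})\big)$ for $j>l$, and $c\tau\big(\varphi(x_{j+1}/y_l)-\varphi(y_j/y_l)\big)$ for $j<l$. The blocks are disjoint, so the sums of these terms over $j>l$ and over $j\le l-2$ are each at most $c\tau\varphi(s)\le\tau$. The term $j=l-1$ is at most $c\tau\varphi(\gamma)$. This is at most $\tau/\varepsilon$ if $t<q$, and equals $(p-s)/(1-s)<1$ if $t>q$. So the product is at most $\chi+o(1)$, uniformly in $l$, and
\[
T_1+\ldots+T_m\le\big(\chi+o(1)\big)\,\tau\,\big(m+O(\log m)\big).
\]
Since $m\le n/(1+\varepsilon)$, this is eventually smaller than $\chi n\tau$. By \eqref{Alower}, condition \eqref{hall} then fails, so $\rng>m$. Letting $\varepsilon\to0$ in both bounds completes the proof.
\end{proof}

\end{document}
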